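\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\JW}{{}^JW}
\newcommand{\set}[2]{\{\,#1\ ;\ #2\,\}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\intaut}{int}

\begin{document}

\title{Local Bruhat morphisms and $F$-purity of zip strata}
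\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\scshape Abstract.\ }
Wedhorn constructed a smooth morphism from the stack of $G$-zips to a Bruhat stack. We refine it near every point and show that the refinement is the best possible one. If the finite field of definition has $q\geq 8$ elements, a closed union of zip strata is locally pulled back from the finer Bruhat stack if and only if it is $F$-pure, and this is decided by a condition in the Weyl group that does not involve $q$. For classical groups $q\geq4$ suffices, and for type $A$ already $q\geq3$; these two bounds are sharp. As an application we determine the $F$-pure loci of all height and Artin strata of K3-surfaces in odd characteristic.

\section*{Introduction}

\subsection*{Background}

Let $G$ be a reductive group over $\FF_q$ with a cocharacter $\mu$. By work of Pink, Wedhorn and Ziegler (\cite{PWZ1}, \cite{PWZ2}), the $G$-zips of type $\mu$ form a quotient stack $[E\backslash G]$, where $E$ is a subgroup of a product $P\times Q$ of parabolic subgroups. Let $J$ and $K$ be their types. For connected $G$ the $E$-orbits are indexed by the set $\JW$ of minimal coset representatives in the Weyl group. Their closures $Z_w$ are local models for closed Ekedahl--Oort strata of Shimura varieties \cite{Zh}.

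In \cite{Wed}, Wedhorn showed that the natural morphism $\beta\colon[E\backslash G]\to[P\backslash G/Q]$ to the Bruhat stack is smooth, and he computed it on points. Hence those $Z_w$ that are closed Bruhat strata have the singularities of Schubert varieties. There are few of these: for K3-surfaces, three out of twenty. The others have been studied by means of the flag spaces of \cite{EG} and \cite{GK}. Koskivirta \cite{Ko} described their normalization. Koskivirta, La Porta and Reppen \cite{KLR} proved that $Z_w$ is normal and Cohen--Macaulay wherever its canonical filtration extends, since there it is isomorphic to a closed Bruhat stratum of a flag space. They obtained a converse in codimension one, which was made algorithmic in \cite{KL}.

\subsection*{Local Bruhat morphisms and $F$-purity}

We determine, in every codimension, how far a comparison with Schubert varieties can go. After some preparations in the first section, we attach in the second section to every $x\in\JW$ a smooth chart of $[E\backslash G]$ at $x$, together with a smooth morphism $\beta_x$ from this chart to $[P\backslash G/B]$ that lifts $\beta$. Here $B$ is a Borel subgroup.

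Let $\psi\colon W_J\to W_K$ be the isomorphism given by Frobenius, and let $J_w$ be the largest subset $A\subseteq J$ such that every $s\in A$ satisfies $w\psi(s)<w$ or $w\psi(s)\in Aw$. If the orbit of $x$ lies in $Z_w$, we call $(x,w)$ a \emph{Bruhat pair} if for all $u\in W_J$ and $s\in J$
\[
u^{-1}x\psi(u)\leq w\ \Rightarrow\ u\in W_{J_w},\qquad\qquad sx\leq w\ \Rightarrow\ s\in J_w.
\]
For such pairs, $\beta_x$ identifies $Z_w$ near $x$ with the Schubert variety $\overline{PwB}$ (Proposition~\ref{Sufficient}). This part follows the method of \cite{KLR}, with a larger parabolic subgroup in place of the canonical one.

The main result is the converse, proved in the third section (Theorem~\ref{Main}). Let $m$ be the largest coefficient with which a simple coroot not belonging to $J$ occurs in a coroot. Thus $m=1$ in type $A$, $m\leq2$ for classical groups, and $m\leq6$ always. \emph{If $q>m+1$, then $Z_w$ is $F$-pure at $x$ if and only if it is strongly $F$-regular at $x$, if and only if $(x,w)$ is a Bruhat pair.} There is a corresponding statement for unions of strata, which also covers non-connected groups. Unions of Schubert varieties are $F$-pure. So if a closed union of zip strata is locally pulled back from some Bruhat stack of some reductive group by some smooth morphism, then it is already pulled back by $\beta_x$.

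The analogous strata without Frobenius twist behave differently: closures of $G$-stable pieces are always Frobenius split \cite{HT}. The simplest case of our obstruction is the well known fact that the cone $\sum x_i^{q+1}=0$ is not $F$-pure (\cite{Fe}; see \cite{KKP} for such hypersurfaces). In general no equations for $Z_w$ are at hand. Instead, we use a splitting to take $q$-th roots in the relations between a zip and its flag. On a suitable plane the resulting relations vanish to a higher order than their degree allows.

\subsection*{Applications}

If $K=J$ and $q>m+1$, the theorem characterizes the Bruhat stratification intrinsically: a reduced closed substack is $F$-pure if and only if it is a union of Bruhat strata (Corollary~\ref{Global}). In the Siegel case with $p\geq5$, only the loci defined by the $a$-number are $F$-pure.

In the fourth section we show that the theorem fails for $\GL_4$ over $\FF_2$ and for $\SO_{14}$ over $\FF_3$. In both cases $q=m+1$. We do not know the best bound for the types $B$ and $C$ (in particular the Siegel case with $p=3$ remains open) or for the exceptional types. Finally we treat K3-surfaces for every odd $p$. The locus of height $\geq h$ turns out to be $F$-pure at a supersingular point exactly when the Artin invariant is at least $h-1$.

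\section{Zip strata and Schubert varieties}

\subsection{General notation}

We work over an algebraic closure $k$ of $\FF_q$. Locally closed subsets of varieties carry the reduced structure. Let $G$ be a connected reductive group with a Borel pair $T\subseteq B$, root system $\Phi$, Weyl group $W$, set of simple reflections $I$, and simple roots $\alpha_s$ for $s\in I$. Let $U$ and $U^-$ be the unipotent radicals of $B$ and of its opposite. We fix parametrizations $u_\delta$ of the root groups $U_\delta$ and representatives $\dot v$ of the elements $v\in W$, and we write ${}^gh=ghg^{-1}$.

For $A\subseteq I$ let $P_A=U_A\rtimes L_A$ be the standard parabolic subgroup, $U_A^-$ the opposite unipotent radical, $\Phi_A$ the root system of $L_A$, and $w_{0,A}$ the longest element of $W_A$. Let ${}^AW$ and $W^A$ be the sets of minimal representatives for $W_A\backslash W$ and $W/W_A$.

Fix $J,K\subsetneq I$. Let $\varphi\colon G\to G$ be the Frobenius endomorphism of an $\FF_q$-structure such that
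\[
\varphi(T)=T,\qquad\varphi(L_J)=L_K,\qquad\varphi(B\cap L_J)=B\cap L_K.
\]
It induces an isomorphism $\psi\colon(W_J,J)\to(W_K,K)$. We set $P:=P_J$, $Q:=P_K$, $L:=L_J$, and for $A\subseteq J$
\[
R_A:=L\cap P_A,\qquad N_A:=L\cap U_A^-,\qquad N:=N_\emptyset.
\]
Denoting the fundamental weights by $\varpi_s$, we define
\begin{equation}\label{DefM}
m:=\max\set{\langle\varpi_s,\delta^\vee\rangle}{s\in I\setminus J,\ \delta\in\Phi}.
\end{equation}

\subsection{Zip strata}

The zip group $E=\set{(ul,u'\varphi(l))}{u\in U_J,\ u'\in U_K,\ l\in L}$ acts on $G$ by $(p,p')\cdot g=pgp'^{-1}$. The inclusion $E\subseteq P\times Q$ gives the morphism $\beta\colon[E\backslash G]\to[P\backslash G/Q]$ of \cite{Wed}. For $l\in L$ we abbreviate
\[
l*g:=lg\varphi(l)^{-1}.
\]

For $A\subseteq J$ and $v\in{}^AW$ set $G_A^v:=L_A*(BvB)$, and put $G^w:=G_J^w$. We use the following results of \cite{PWZ1} (Theorems 5.10, 5.11, 5.14, 6.2 and 7.5). For fixed $A$, the sets $G^v_A$ are pairwise distinct and are the orbits of the zip group attached to $(P_A,P_{\psi(A)},\varphi)$. The orbit $G_A^v$ has dimension $\dim P_A+\ell(v)$. The orbit $G^x$ lies in the closure of $G^w$ if and only if $u^{-1}x\psi(u)\leq w$ for some $u\in W_J$. In this case we write $x\preceq w$.

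For $w\in\JW$ we will compare the three varieties
\[
H_w:=\overline{BwB},\qquad Y_w:=\overline{PwB}=L\cdot H_w,\qquad Z_w:=\overline{G^w}=L*H_w.
\]
As $d\varphi=0$, the morphisms $(l,g)\mapsto l*g$ and $(l,g)\mapsto lg$ have the same differential up to a right translation. For $w\in\JW$, multiplication $N\times BwB\to PwB$ is an open immersion. Comparing dimensions we see that
\begin{equation}\label{Etale}
N\times BwB\xrightarrow{\ *\ }G^w\ \text{ is \'etale,}\qquad T_{\dot w}G^w=T_{\dot w}(PwB).
\end{equation}

\begin{remark}\label{NonConn}
This setting covers the stack of $\hat G$-zips of type $\mu$ for any group $\hat G$ over $\FF_q$ with reductive identity component $G$. Let $F$ be its Frobenius, and let $g_0\in G$ and the representatives $\dot\omega$ of the components of $\hat G$ be as in \cite[\S2.2]{Wed}. Under $g\mapsto g\dot\omega g_0$, the action of the identity component of the zip group on $G\dot\omega$ becomes the above action of $E$ for $\varphi=\intaut(\dot\omega g_0)\circ F$. So the stack of $\hat G$-zips has a finite \'etale cover by a disjoint union of stacks $[E\backslash G]$, and the local results below apply to its closed substacks through their inverse images.
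\end{remark}

\subsection{$F$-purity}

A local ring $R$ of a $k$-scheme of finite type, or the completion of such a ring, is \emph{$F$-pure} if there is an additive map $\phi\colon R\to R$ with $\phi(1)=1$ and $\phi(a^qb)=a\phi(b)$ for all $a,b\in R$. We need the following standard facts.
\begin{itemize}
\item[(F1)] The $F$-pure locus is open. $F$-purity passes to completions and to direct summands. Both $F$-purity and strong $F$-regularity are local for the smooth topology. Strongly $F$-regular rings are $F$-pure, normal and Cohen--Macaulay.
\item[(F2)] If $R$ is $F$-pure and $\mathfrak a$ is obtained from minimal primes by sums and intersections, then $R/\mathfrak a$ is $F$-pure, and in particular reduced (\cite[Proposition 1.2.1]{BK}).
\item[(F3)] Unions of Schubert varieties are $F$-pure (\cite[Theorem 2.2.5]{BK}), and Schubert varieties are strongly $F$-regular \cite{LRT}.
\end{itemize}

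\subsection{Three lemmas on Schubert varieties}

\begin{lemma}\label{Slice}
Let $A\subseteq C\subseteq I$ and $v,w\in{}^CW$. Assume that $sv\not\leq w$ for all $s\in C\setminus A$. Then for $p\in P_C$ and $u\in U_C^-$ one has
\[
pu\dot v\in\overline{P_AwB}\quad\Longleftrightarrow\quad p\in P_A\ \text{ and }\ u\dot v\in\overline{P_CwB}.
\]
\end{lemma}

\begin{proof}
Assume the left hand side. To show $p\in P_A$ we may take $p\in L_C$. Contracting $u$ by a central cocharacter of $L_C$ gives $p\dot v\in\overline{P_AwB}$. So if $p\in BaB$ with $a\in W_C$, then $av\leq w_{0,A}w$. If some $s\in C\setminus A$ occurred in $a$, we would get $sv\leq w_{0,A}w$ with $sv\in{}^AW$, and hence $sv\leq w$. This proves ``$\Rightarrow$''. The converse follows from it, because $\overline{P_CwB}=P_C\cdot\overline{P_AwB}$.
\end{proof}

\begin{lemma}\label{Plane}
Let $s\in I$, $\alpha:=\alpha_s$, and $w\in W$ with $sw>w$. Let $v$ be maximal among the elements with $sv<v\leq w$. Then there are $\nu\in U^-$ with $\nu\dot v\in BwB$ and a morphism $\iota\colon\Aff^2\to G$ with $\iota(0,0)=1$ such that
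\[
\iota(t,t\lambda)={}^{u_{-\alpha}(\lambda)\alpha^\vee(t)}\nu\qquad\text{for all }t\in k^\times,\ \lambda\in k.
\]
\end{lemma}

\begin{proof}
It suffices to find $\nu\in U^-$ with $\nu\dot v\in BwB$ which commutes with $U_\alpha$ and satisfies $\lim_{t\to0}{}^{\alpha^\vee(t)}\nu=1$. Indeed, conjugating $\nu$ by the group $\SL_2$ attached to $\alpha$ then defines a morphism $\Aff^2\setminus\{0\}=\SL_2/U_\alpha\to G$, and this extends to $\Aff^2$ because $G$ is affine.

If $s$ lies in a component $\{s,s'\}$ of type $G_2$, then $w=s'v$ and we take $\nu=u_{-\alpha_{s'}}(1)$. Now exclude this case. As $v\leq w$, there is $\nu\in U^-\cap{}^{\dot v}U^-$ with $\nu\dot v\in BwB$. Write $\nu=\prod_{\delta\in\Sigma}u_{-\delta}(c_\delta)$ with all $c_\delta\neq0$. Every $\delta\in\Sigma$ satisfies $\delta>0$ and $v^{-1}\delta>0$.

Let $\delta\in\Sigma$ span an extremal ray of the cone generated by $\Sigma$. Then $u_{-\delta}(c_\delta)$ is a limit of $T$-conjugates of $\nu$. Hence $u_{-\delta}(c_\delta)\dot v\in H_w$, that is, $v<s_\delta v\leq w$. By maximality of $v$ the root
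\[
(s_\delta v)^{-1}\alpha=v^{-1}\alpha-\langle\alpha,\delta^\vee\rangle v^{-1}\delta
\]
is positive. Since $v^{-1}\alpha<0$, this forces $\langle-\delta,\alpha^\vee\rangle>0$. By convexity the same inequality holds for all $\delta\in\Sigma$, which gives the required limit. Moreover $\langle\alpha-\delta,\alpha^\vee\rangle\geq3$, so $\alpha-\delta$ is not a root, and $\nu$ commutes with $U_\alpha$.
\end{proof}

\begin{lemma}\label{Equations}
Assume that the derived group of $G$ is simply connected. Let $w\in\JW$ and $s\in I$ with $w<ws\in\JW$.
\begin{enumerate}
\item[\upshape(1)] There is a function $a(g)=\langle\eta,g^{-1}\xi\rangle$ which vanishes on $Y_w$ and nowhere on $PwsB$. Here $\xi$ is a highest weight vector of the Weyl module of a fundamental weight $\varpi_{s'}$ with $s'\notin J$, and $\eta$ is a linear form.
\item[\upshape(2)] The ideal of $Y_w$ in $k[G]$ is generated by functions $a$ such that $\lambda\mapsto a(gu_{-\alpha_s}(\lambda))$ has degree $\leq1$ for all $g\in G$.
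\end{enumerate}
\end{lemma}

\begin{proof}
(1) The root $w\alpha_s$ is positive and not in $\Phi_J$. Choose $\varpi=\varpi_{s'}$ with $s'\notin J$ and $\langle\varpi,w\alpha_s^\vee\rangle>0$. Let $\eta$ be the coordinate of the extremal weight $sw^{-1}\varpi$. Then $a$ has no zero on $PwsB$. For $g\in PwB$, all weights occurring in $g^{-1}\xi$ are $\geq w^{-1}\varpi>sw^{-1}\varpi$, so $a(g)=0$.

(2) Let $\mathcal I$ be the ideal sheaf of $Y_w/B$ in $G/B$, and consider the $\PP^1$-bundle $f\colon G/B\to G/P_{\{s\}}$. The Schubert variety $Y_w/B$ maps birationally onto its image, which is normal. Thus $\Ocal_{G/P_{\{s\}}}\to f_*\Ocal_{Y_w/B}$ is surjective, and $R^1f_*\mathcal I=0$. By Castelnuovo--Mumford regularity, $\mathcal I\otimes\mathcal L$ is relatively globally generated if $\mathcal L$ has degree $1$ on the fibers. After twisting $\mathcal L$ by a sufficiently ample bundle from the base, it is globally generated. Its sections, viewed as functions on $G$, are the desired generators.
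\end{proof}

\section{Local Bruhat morphisms}

\subsection{Bruhat pairs}

For $w\in\JW$ let $J_w$ be the largest subset $A\subseteq J$ such that every $s\in A$ satisfies $w\psi(s)<w$ or $w\psi(s)\in Aw$.

\begin{definition}
Let $x,w\in\JW$ with $x\preceq w$. We call $(x,w)$ a \emph{Bruhat pair} if the following conditions hold.
\begin{itemize}
\item[(B1)] If $u\in W_J$ and $u^{-1}x\psi(u)\leq w$, then $u\in W_{J_w}$.
\item[(B2)] If $s\in J$ and $sx\leq w$, then $s\in J_w$.
\end{itemize}
\end{definition}

Put $A:=J_w$ and $X_w:=\overline{P_AwB}$. Every element of $\psi(A)$ shortens $w_{0,A}w$ on the right, so $X_w$ is stable under $P_A\times P_{\psi(A)}$. It therefore contains $G_A^w$, which has the same dimension. Hence
\[
H_w\subseteq X_w=\overline{G_A^w}\subseteq Y_w\cap Z_w.
\]
As in \cite{GK} we consider the proper surjective morphism
\[
\pi\colon\tilde Z_w:=\set{(g,lR_A)\in G\times L/R_A}{l^{-1}*g\in X_w}\longrightarrow Z_w.
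\]
The variety $\tilde Z_w$ contains $N_A\times X_w$ as an open subset, on which $\pi(n,h)=n*h$.

\begin{lemma}\label{Unramified}
Assume $x\leq w$ and \textup{(B2)}. Then the local ring of $\tilde Z_w$ at $(\dot x,R_A)$ is isomorphic to $\Ocal_{Y_w,\dot x}$. At this point $\pi$ is unramified, and the image of $d\pi$ is $T_{\dot x}Y_w$. Moreover $Y_w\cap BU_J^-\dot x\subseteq X_w$.
\end{lemma}

\begin{proof}
Let $Y':=Y_w\cap U_J^-\dot x$. In the open subset $P\times U_J^-\dot x$ of $G$, the variety $Y_w$ is $P\times Y'$. By Lemma~\ref{Slice} with $C=J$, the variety $X_w$ is $P_A\times Y'$. This gives the last assertion. It also shows that multiplication $N_A\times X_w\to Y_w$ is an open immersion near $(1,\dot x)$. As a morphism to $G$ it has the same differential at this point as $\pi$.
\end{proof}

\subsection{The morphism $\beta_x$}

Let $x\in\JW$. Multiplication identifies $N\times BU_J^-\dot x$ with an open neighborhood $\Omega_x$ of $\dot x$ in $G$. The morphism
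\[
\Psi_x\colon\Omega_x\to G,\qquad nh\mapsto n*h\qquad(n\in N,\ h\in BU_J^-\dot x)
\]
fixes $\dot x$, and it is \'etale because $d\varphi=0$. Let $\beta_x$ be the restriction to $\Omega_x$ of the quotient map $G\to[P\backslash G/B]$. Since $\varphi(n)\in Q$, we obtain a $2$-commutative diagram of smooth morphisms
\[\xymatrix{
\Omega_x\ar[r]^-{\beta_x}\ar[d]_{\Psi_x}&[P\backslash G/B]\ar[d]\\
[E\backslash G]\ar[r]^-{\beta}&[P\backslash G/Q].
}\]

\begin{proposition}\label{Sufficient}
Let $(x,w)$ be a Bruhat pair. Then $x\leq w$, the morphism $\pi$ is an isomorphism over a neighborhood of $G^x$, and $\Ocal_{Z_w,\dot x}\cong\Ocal_{Y_w,\dot x}$. The schemes $\Psi_x^{-1}(Z_w)$ and $Y_w$ coincide near $\dot x$.
\end{proposition}

\begin{proof}
Let $A=J_w$. As $X_w=L_A*H_w$, every point of $\pi^{-1}(\dot x)$ is represented by some $l\in L$ with $l^{-1}*\dot x\in H_w$. Let $l\in BuB$ with $u\in W_J$. Since $\ell(u^{-1}x)=\ell(u)+\ell(x)$, we have $l^{-1}*\dot x\in Bu^{-1}xB\psi(u)B$. So $H_w$ contains $\dot u^{-1}\dot x\,b\,\varphi(\dot u)$ for some $b\in U$. Contracting $b$ to $1$ by means of $T$ shows $u^{-1}x\psi(u)\leq w$. By (B1) we get $l\in R_A$.

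Thus $\pi^{-1}(\dot x)$ consists of the single point $(\dot x,R_A)$. In particular $\dot x\in X_w$, so $x\leq w$. By Lemma~\ref{Unramified} the proper morphism $\pi$ is a closed immersion over a neighborhood of $\dot x$. Being surjective, it is an isomorphism there, and by equivariance along all of $G^x$. The same lemma gives $\Ocal_{Z_w,\dot x}\cong\Ocal_{Y_w,\dot x}$ and
\[
\Psi_x(Y_w\cap\Omega_x)\subseteq N*X_w\subseteq Z_w.
\]
Near $\dot x$ the scheme $\Psi_x^{-1}(Z_w)$ is normal, hence integral, and it has the same dimension as $Y_w$. So the two coincide.
\end{proof}

\section{The $F$-pure locus of a closed zip stratum}

In the next three subsections we fix $w\in\JW$ and denote by $V$ the $F$-pure locus of $Z_w$. It is open in $Z_w$ and stable under $E$.

\subsection{Taking $q$-th roots in a relation}

Let $0\neq a\in k[G]$ vanish on $Y_w$. As $\varphi$ is a Frobenius endomorphism, we can write
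\begin{equation}\label{Expand}
a(g\varphi(l))=\sum_{j\geq0}a_j(g)\,c_j(l)^q
\end{equation}
with finitely many linearly independent $a_j\in k[G]$ and with $c_j\in k[L]$. This function vanishes on
\[
\Gamma:=\set{(g,l)\in G\times L}{l^{-1}*g\in H_w}\cong H_w\times L,
\]
because $g\varphi(l)\in lH_w\subseteq Y_w$ for $(g,l)\in\Gamma$.

\begin{lemma}\label{Root}
Let $g_0\in V$ and $l_0\in L$. There exist $f_j\in\Ocal_{G,g_0}$ such that the function $f(g,l):=\sum_jf_j(g)c_j(l)$ on $\Spec\Ocal_{G,g_0}\times L$ vanishes on $\Gamma$ and satisfies $f(g,l_0)=a(g\varphi(l_0))$.
\end{lemma}

\begin{proof}
After a linear substitution we may assume $c_0(l_0)=1$ and $c_j(l_0)=0$ for $j>0$. Then $a_0(g)=a(g\varphi(l_0))$. Let $\phi$ be a splitting of $\Ocal_{Z_w,g_0}$, extended to the function field $\mathcal K$ of $Z_w$. Let $f_j$ be a lift of $\phi(a_0^{q-1}a_j)$. For $j=0$ we choose the lift $f_0=a_0$, which gives the second property.

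By \eqref{Etale} the projection $\Gamma\to Z_w$ is generically smooth. So $\mathcal K':=k(\Gamma)$ is separable over $\mathcal K$, and a basis $(e_i)$ of $\mathcal K$ over $\mathcal K^q$ is linearly independent over $\mathcal K'^q$. Write $a_j=\sum_ie_id_{ij}^q$ in $\mathcal K$. The relation $\sum_ja_jc_j^q=0$ in $\mathcal K'$ gives $\sum_jd_{ij}c_j=0$ for every $i$. Hence
\[
\sum_jf_jc_j=\sum_i\phi(a_0^{q-1}e_i)\sum_jd_{ij}c_j=0\qquad\text{in }\mathcal K'.\qedhere
\]
\end{proof}

\subsection{Ramification}

We call $s\in J$ \emph{ramified} if there is $v\in W$ with $v\leq w$, $sv\leq w$ and $BvB\cap V\neq\emptyset$.

\begin{proposition}\label{Ramified}
If $q>m+1$, then every ramified $s\in J$ lies in $J_w$.
\end{proposition}

\begin{proof}
Over $\FF_q$ there is a central extension of $G$ by a torus whose derived group is simply connected. It is smooth over $G$, and the formation of $Z_w=L*H_w$ commutes with taking inverse images. So we may assume that $G$ has simply connected derived group.

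For $s\in J$ define $s_1:=s$, and define $s_{i+1}\in J$ by $w\psi(s_i)=s_{i+1}w$ as long as $w\psi(s_i)\in Jw$. Recall that otherwise $w\psi(s_i)\in\JW$. By definition of $J_w$, one has $s\notin J_w$ if and only if this sequence stops at some $s_n$ with
\begin{equation}\label{End}
w<w\psi(s_n)\in\JW.
\end{equation}
In this case $s_1,\dots,s_n$ are distinct and lie outside $J_w$.

Assume that some $s\notin J_w$ is ramified, and choose it so that $n$ is minimal. Then $s_2,\dots,s_n$ are not ramified. Put $\alpha_i:=\alpha_{s_i}$. If $BvB$ meets $V$, so does $Bv'B$ for $v\leq v'\leq w$. Hence there is $v$, maximal among the elements with $s_1v<v\leq w$, such that $BvB$ meets $V$. We have
\begin{equation}\label{NotRam}
s_iv\not\leq w,\quad\text{and so}\quad s_iv>v,\qquad\text{for }2\leq i\leq n.
\end{equation}
As $V$ is $E$-stable, we can choose $g_0\in V\cap\dot vB$.

\medskip\noindent\emph{Step 1: A curve in $L$.}
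Let $1\leq i\leq n$ and assume
\begin{equation}\label{Chain}
v\psi(s_j)=s_{j+1}v\qquad\text{for all }j<i.
\end{equation}
Put $D:=\{s_1,\dots,s_{i-1}\}$ and $C:=\{s_2,\dots,s_i\}$. By \eqref{NotRam} and \eqref{Chain}, $v$ maps the simple roots of $\psi(D)$ to those of $C$. Write $g_0=\dot vu_0b$ with $u_0\in U_{\psi(D)}$ and $b\in B\cap L_{\psi(D)}$. Let
\[
\vartheta\colon R_D\longrightarrow L_D\longrightarrow L_C
\]
be the projection followed by $\intaut(\dot vb)\circ\varphi$. For every $r\in R_D$, the map $g\mapsto\vartheta(r)^{-1}g\varphi(r)$ preserves the set $\dot vU_{\psi(D)}b=\dot vbU_{\psi(D)}$. Left multiplication by $U_{-\alpha_1}$ preserves it too, because $-v^{-1}\alpha_1$ is a positive root outside $\Phi_{\psi(D)}$.

For $\lambda\in\Aff^1$ set $l_1:=u_{-\alpha_1}(\lambda)$ and $l_{j+1}:=\vartheta(l_j)$ for $j<i$. This makes sense, since by induction
\begin{equation}\label{Lj}
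l_j={}^{b_j}u_{-\alpha_j}(\lambda^{q^{j-1}})\qquad\text{with }b_j\in B\cap L\text{ independent of }\lambda.
\end{equation}
Put $l':=l_1\cdots l_{i-1}$ and $l=l(\lambda):=l'l_i=l_1\vartheta(l')$. By the above,
\begin{equation}\label{Curve}
l^{-1}g_0\varphi(l')=\dot v\,u(\lambda)\,b
\end{equation}
for a morphism $u\colon\Aff^1\to U_{\psi(D)}$ with $u(0)=u_0$.

\medskip\noindent\emph{Step 2: Condition \eqref{Chain} holds for $i=n$.}
Assume it for some $i<n$, and put $s':=\psi(s_i)$ and $\alpha':=\alpha_{s'}$. We have $s_{i+1}v\leq s_{i+1}w=ws'$, but $s_{i+1}v\not\leq w$. The lifting property of the Bruhat order gives
\[
s_{i+1}vs'<s_{i+1}v\qquad\text{and}\qquad s_{i+1}vs'\leq w.
\]
If $vs'>v$, the exchange condition yields $vs'=s_{i+1}v$, as desired.

Suppose $vs'<v$. We show that $Bvs'B$ meets $V$. Then $s_{i+1}$ is ramified, which is a contradiction. By \eqref{Curve}, the point $l^{-1}*g_0$ of $V$ equals $\dot vu(\lambda)b\varphi(l_i)$. By \eqref{Lj}, in $P_{\{s'\}}/B=\PP^1$ we have
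\[
u(\lambda)b\varphi(l_i)B=u_{\alpha'}(\rho(\lambda))\,u_{-\alpha'}(c\lambda^{q^i})B=\bigl(1+c\lambda^{q^i}\rho(\lambda):c\lambda^{q^i}\bigr)
\]
with $c\in k^\times$ and a polynomial $\rho$. Replacing $u_0$ by $u_{\alpha'}(c')u_0$ does not change $b$ or $l$, and it adds $c'$ to $\rho(0)$. For general $c'$ the point $g_0$ stays in $V$. So we may assume $\rho\neq0$. Then $1+c\lambda^{q^i}\rho(\lambda)$ has a root, and for this value of $\lambda$ we get $l^{-1}*g_0\in\dot v\dot s'B$.

\medskip\noindent\emph{Step 3: A plane through $g_0$.}
From now on we use Step 1 with $i=n$. By \eqref{NotRam} and Lemma~\ref{Slice} with $A=\emptyset$,
\[
\mathcal N:=\set{y\in U^-}{y\dot v\in H_w}=\set{y\in U_C^-}{y\dot v\in\overline{P_CwB}}.
\]
We have $P_CwB=P_CwP_{\psi(D)}$ and $L_C\dot v=\dot vL_{\psi(D)}$. So $\mathcal N$ is stable under conjugation by $L_C$, and so is its subset defined by $y\dot v\in P_CwB\cap H_w=BwB$.

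Take $\nu$ and $\iota$ from Lemma~\ref{Plane}, applied to $s_1$, $v$ and $w$. Put $\nu(t):=\iota(t,0)\in\mathcal N$ and
\[
g(t,\lambda):=\iota(t,t\lambda)\,g_0=l_1\nu(t)l_1^{-1}g_0.
\]
By \eqref{Curve},
\[
h(t,\lambda):=l^{-1}g(t,\lambda)\varphi(l')=\bigl({}^{\vartheta(l')^{-1}}\nu(t)\bigr)\,\dot v\,u(\lambda)\,b
\]
lies in $H_w$ for all $(t,\lambda)$, and in $BwB$ for $t\neq0$. Now $l^{-1}*g=h\,\varphi(l_n)$, and $\varphi(l_n)\equiv1$ modulo $\lambda^{q^n}$. Therefore
\begin{equation}\label{Contact}
(g(t,\lambda),l(\lambda))\in\Gamma\bigl(k[t,\lambda]/(\lambda^{q^n})\bigr).
\end{equation}
On the other hand, put $l_0:=l(1)$. For $\lambda=1$ we have $\varphi(l_n)\in B\psi(s_n)B$, so
\begin{equation}\label{Outside}
g(1,1)\varphi(l_0)\in Pw\psi(s_n)B.
\end{equation}

\medskip\noindent\emph{Step 4: Choice of an equation.}
We claim that there are $a\in k[G]$ vanishing on $Y_w$ and an integer $e$ with $e+m<q^n$ such that
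\begin{itemize}
\item[(a)] the polynomial $a(g(t,1)\varphi(l_0))$ is not divisible by $t^{m+1}$;
\item[(b)] for every $g\in G$, the polynomial $a(g\varphi(l(\lambda)))$ has degree $\leq qe$.
\end{itemize}
By \eqref{End} we may apply Lemma~\ref{Equations} to $\psi(s_n)$. First let $a$ be the matrix coefficient from its part (1). On the Weyl module in question, every coroot has weights in $[-m,m]$. Hence every root group acts by polynomials of degree $\leq m$.

The function $a$ is left invariant under the derived group of $L$. So the polynomial in (a) equals $a(\nu\alpha_1^\vee(t)^{-1}g_1)$ with $g_1$ independent of $t$, and it has degree $\leq m$. It is non-zero by \eqref{Outside}. This proves (a). By \eqref{Lj}, property (b) holds with $e=m(q^n-1)/(q-1)$. If $n\geq2$, then $m\leq q-2$ gives
\[
e\leq q^n-1-\frac{q^n-1}{q-1}\leq q^n-q-2,
\]
and so $e+m<q^n$.

If $n=1$, we use that some element of the ideal of $Y_w$ satisfies (a). Hence so does one of the generators in Lemma~\ref{Equations}\,(2). This generator satisfies (b) with $e=1$, and $1+m<q$. The claim is proved.

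\medskip\noindent\emph{Step 5: Conclusion.}
Apply Lemma~\ref{Root} to $a$, $g_0$ and $l_0$, and consider
\[
\Theta:=\sum_jf_j(g(t,\lambda))\,c_j(l(\lambda))\in k[\lambda][[t]].
\]
Each $f_j(g(t,\lambda))$ is a power series in $t$ and $t\lambda$. Each $c_j(l(\lambda))$ has degree $\leq e$, by (b) and the linear independence of the $a_j$ in \eqref{Expand}. So the coefficient of $t^i$ in $\Theta$ has degree $\leq i+e$. By \eqref{Contact} it is divisible by $\lambda^{q^n}$. It therefore vanishes for $i\leq m$. Setting $\lambda=1$, we find that $f(g(t,1),l_0)=a(g(t,1)\varphi(l_0))$ is divisible by $t^{m+1}$. This contradicts (a).
\end{proof}

\subsection{Branches}

\begin{proposition}\label{Necessary}
If $q>m+1$ and $G^x\subseteq V$, then $(x,w)$ is a Bruhat pair.
\end{proposition}

\begin{proof}
Put $A:=J_w$. Condition (B2) is a special case of Proposition~\ref{Ramified}. By descending induction and Proposition~\ref{Sufficient}, we may assume that $\pi$ is an isomorphism over $G^y$ whenever $x\prec y\preceq w$.

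The variety $X_w$ is the union of the $G_A^v$ with $v\in{}^AW$ and $v\leq w$. If $G_A^v$ meets $G^x$, then so does $BvB$. Proposition~\ref{Ramified} then shows $sv>v$ for all $s\in J\setminus A$. So $v\in\JW$, and hence $v=x$. As $X_w$ meets $G^x$, we conclude that
\[
x\leq w\qquad\text{and}\qquad X_w\cap G^x=L_A*(BxB).
\]

Assume that (B1) fails for some $u$. Then $\dot u^{-1}*\dot x\in X_w\cap G^x$. So there is $l\in\dot uL_A$ with $l^{-1}*\dot x\in BxB$. Let $l\in BaB$, and let $C\subseteq J$ be the set of simple reflections occurring in $a$. Then $C\not\subseteq A$ and $a^{-1}x\in xW_{\psi(C)}$. The shortest element $x_0$ of $xW_{\psi(C)}$ lies in $\JW\cap W^{\psi(C)}$. By Kilmoyer's theorem (see \cite[\S2.2]{PWZ1}),
\[
a\in W_J\cap x_0W_{\psi(C)}x_0^{-1}=W_{J\cap x_0\psi(C)x_0^{-1}}.
\]
Counting elements gives $C=x_0\psi(C)x_0^{-1}$. Then $x\in W_Cx_0$, so $x=x_0$. In particular $C\subseteq J_x$, and thus $x\neq w$.

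The Frobenius endomorphism $\theta:=\intaut(\dot x)\circ\varphi$ preserves $T$, $L_C$ and $B\cap L_C$, and it permutes $C$. Replace $C$ by a $\theta$-orbit not contained in $A$. Then $L_C^\theta\cap R_A\subseteq B$. Let $\delta_1,\dots,\delta_d$ be the highest roots of the components of $\Phi_C$, which $\theta$ permutes cyclically. Let $S$ be the group generated by the $U_{\pm\delta_i}$. Its flag variety $(\PP^1)^d$ has $q^d+1$ points fixed by $\theta$. By Lang's theorem they are represented by a set $\Xi\subseteq S^\theta$, which we take to contain $1$. For $\gamma\in\Xi$ we have
\[
\gamma*(g\dot x)=\gamma g\gamma^{-1}\dot x\qquad\text{for all }g\in G.
\]
So the translates $(\dot x,\gamma R_A)$ of $(\dot x,R_A)$ are $q^d+1$ distinct points of $\pi^{-1}(\dot x)$.

By Lemma~\ref{Unramified}, the spectrum of the completed local ring of $\tilde Z_w$ at $(\dot x,\gamma R_A)$ is normal and maps isomorphically onto an irreducible component $\mathcal B_\gamma$ of $\Spec\hat\Ocal_{Z_w,\dot x}$. By the induction hypothesis, two of these components meet only over $G^x$. By (F2) the intersection of $\mathcal B_\gamma$ with the union of the others is reduced. So it is contained in $G^x$ as a scheme, and
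\begin{equation}\label{Independent}
T_{\dot x}\mathcal B_\gamma\cap\sum_{\gamma'\neq\gamma}T_{\dot x}\mathcal B_{\gamma'}\subseteq T_{\dot x}G^x.
\end{equation}

Identify $T_{\dot x}G$ with $\Lie G$ by right translation. By \eqref{Etale} and the equality $PxB=PxP_{\psi(C)}$, the subspace $T_{\dot x}G^x$ is stable under the adjoint action of $L_C$. By Lemma~\ref{Unramified} we have $T_{\dot x}\mathcal B_\gamma=\mathrm{Ad}(\gamma)T_{\dot x}Y_w$. The space $T_{\dot x}Y_w$ strictly contains $T_{\dot x}G^x$ and is stable under $B\cap L_C$. Let $\xi$ be an eigenvector of $B\cap L_C$ in $T_{\dot x}Y_w/T_{\dot x}G^x$. Its weight is a root $\chi\notin\Phi_J$.

By \eqref{Independent}, the $q^d+1$ vectors $\gamma\xi$ in $T_{\dot x}G/T_{\dot x}G^x$ are linearly independent. But they lie in a quotient of a Weyl module of $S$ of dimension $\prod_i(\langle\chi,\delta_i^\vee\rangle+1)$. Here $\langle\chi,\delta_i^\vee\rangle\leq2<q$, unless $\chi$ lies in a component of type $G_2$. In that case $m\geq2$, and $\langle\chi,\delta_i^\vee\rangle\leq3<q$. So the dimension is at most $q^d$, a contradiction.
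\end{proof}

\subsection{Zip strata and Bruhat strata}

\begin{theorem}\label{Main}
Assume $q>m+1$, with $m$ as in \eqref{DefM}. This holds if $q\geq8$, if $\Phi$ is classical and $q\geq4$, and if all components of $\Phi$ have type $A$ and $q\geq3$. Let $x\in\JW$, and let $Z\subseteq G$ be a closed $E$-stable subset containing $\dot x$. Then the following are equivalent.
\begin{enumerate}
\item[\upshape(i)] $Z$ is $F$-pure at $\dot x$.
\item[\upshape(ii)] For every irreducible component $Z_w$ of $Z$ through $\dot x$, the pair $(x,w)$ is a Bruhat pair.
\item[\upshape(iii)] Near $\dot x$, the scheme $\Psi_x^{-1}(Z)$ is the inverse image under $\beta_x$ of a reduced closed substack of $[P\backslash G/B]$.
\item[\upshape(iv)] The singularity of $Z$ at $\dot x$ is smoothly equivalent to that of a union of Schubert varieties of some reductive group at one of its points.
\end{enumerate}
If $Z=Z_w$, they are also equivalent to each of the following.
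\begin{enumerate}
\item[\upshape(v)] $\Ocal_{Z_w,\dot x}\cong\Ocal_{Y_w,\dot x}$.
\item[\upshape(vi)] $Z_w$ is strongly $F$-regular at $\dot x$.
\end{enumerate}
Condition \textup{(ii)} implies all the others without any assumption on $q$.
\end{theorem}

\begin{proof}
The morphism $\Psi_x$ is \'etale and does not depend on $w$. So Proposition~\ref{Sufficient} shows that (ii) implies (iii) and (v). Clearly (iii) implies (iv). The implications (iv)$\Rightarrow$(i) and (v)$\Rightarrow$(vi)$\Rightarrow$(i) follow from (F1) and (F3). If (i) holds, then every component through $\dot x$ is $F$-pure at $\dot x$ by (F2), and Proposition~\ref{Necessary} gives (ii).
\end{proof}

\begin{corollary}\label{Global}
Assume $K=J$ and $q>m+1$. A reduced closed substack of $[E\backslash G]$ is $F$-pure if and only if it is the inverse image under $\beta$ of a reduced closed substack of the Bruhat stack $[P\backslash G/Q]$.
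\end{corollary}

\begin{proof}
The condition is sufficient by (F3). Conversely, let $Z_w$ be a component of an $F$-pure closed $E$-stable subset. Then $(1,w)$ is a Bruhat pair. As $\psi(w_{0,J})=w_{0,J}$, condition (B1) gives $J_w=J$. Hence $Z_w=X_w$ is stable under $P\times Q$.
\end{proof}

The special fiber of a Shimura variety of Hodge type at an odd prime $p$ of good reduction maps smoothly to a stack of $G$-zips \cite{Zh}, and $G$ is classical. So for $p\geq5$, Theorem~\ref{Main} determines the $F$-pure locus of every closed union of Ekedahl--Oort strata. In the Siegel case the map is surjective, $K=J$, and the Bruhat strata are given by the $a$-number (\cite[\S1.7]{Wed}). Thus for $p\geq5$ the only non-empty $F$-pure closed unions of Ekedahl--Oort strata are the loci of $a$-number $\geq i$.

\section{Small fields and the example of K3-surfaces}

\subsection{The bound on $q$}

The following two examples are stacks of $G$-zips with $q=m+1$ for which (i) does not imply (ii) in Theorem~\ref{Main}. In this section $s_i$ and $\alpha_i$ refer to the usual numbering of the Dynkin diagram.

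\begin{example}
Let $G=\GL_4$, $q=2$ and $\mu=(1,1,0,0)$. Then $m=1$, $J=K=\{s_1,s_3\}$, and $\varphi(l_1,l_2)=(l_2^{(q)},l_1^{(q)})$ on $L=\GL_2\times\GL_2$. For $w=s_2s_1$ we have $J_w=\{s_3\}$. So $(1,w)$ violates (B2).

The morphism $L\times U_J^-\times U_J\to G$, $(l,u,u')\mapsto l*(uu')$, is \'etale. The inverse image of $Z_w$ is $L\times(Z_w\cap U_J^-)\times U_J$. We have $H_w\cap U_J^-P=U_{-\alpha_2}P_{\{s_1\}}$. So $Z_w\cap U_J^-$ is the union of the lines ${}^lU_{-\alpha_2}$ with $l^{-1}\varphi(l)\in P_{\{s_1\}}$. This is the set of $2\times2$-matrices
\[
\begin{pmatrix}x^q\\y^q\end{pmatrix}\begin{pmatrix}y&-x\end{pmatrix},\qquad x,y\in k.
\]
For $q=2$ its coordinate ring is $k[x^3,x^2y,xy^2,y^3]$, a direct summand of $k[x,y]$. Hence $Z_w$ is $F$-pure at $1$.
\end{example}

\begin{example}
Let $G=\SO_{14}$ be split over $\FF_3$, with $\alpha_i=e_i-e_{i+1}$ for $i\leq6$ and $\alpha_7=e_6+e_7$. Choose $\mu$ with $J=\{s_4\}$. Then $K=J$ and $m=2$. Put $I_0:=\{s_3,\dots,s_7\}$. Let $z\in W^{I_0}$ send $(e_1,\dots,e_7)$ to $(e_6,e_7,e_1,\dots,e_5)$, so that $z\alpha_6=\alpha_4$. Let $G_1\cong\SL_5$ be the subgroup with simple roots $\alpha_7,\alpha_5,\alpha_4,\alpha_3$, in this order. Set
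\[
w_1:=w_{0,\{s_7,s_5,s_4,s_3\}}\,s_4,\qquad w:=zw_1s_6.
\]
Then $z,w\in\JW$ and $w\alpha_4=\alpha_3$, so $J_w=\emptyset$. Since $s_4z=zs_6\leq w$, the pair $(z,w)$ violates (B2). We show that $Z_w$ is nevertheless $F$-pure at $\dot z$.

Let $M\subseteq G_1$ consist of the matrices $\bigl(\begin{smallmatrix}1&0\\X&1\end{smallmatrix}\bigr)$ with $X$ of size $3\times2$. Let $\Delta_i$ be the minor of $X$ omitting the $i$-th row. The Schubert divisor of $w_1$ in $G_1$ meets $M$ in $\mathcal D:=\{\Delta_1=0\}$. Let $S\cong\SL_2$ belong to $\alpha_6$, and put $I_1:=I_0\setminus\{s_5\}$. Let $P'$ be the normal subgroup of $P_{I_1}$ generated by its radical and the $U_{\pm\alpha_i}$ for $i=3,4,7$. As $B\cap S$ normalizes $\mathcal D$, the set $U_J\dot zP'\mathcal DS$ is dense in $H_w$.

The derived group of $L$ is ${}^{\dot z}S$. For $\gamma\in S$, the element $\gamma':=\varphi({}^{\dot z}\gamma)$ lies in $P'$ and commutes with $S$. Hence $Z_w$ is the closure of
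\[
U_J\dot zP'\mathcal CS=(U\cap{}^{\dot z}U^-)\dot zP'\mathcal CS,\qquad\mathcal C:=\bigcup_{\gamma\in S}{}^{\gamma\gamma'}\mathcal D\subseteq L_{I_0}\cap U_{I_1}^-.
\]
Multiplication $(U\cap{}^{\dot z}U^-)\dot z\times P'\times(L_{I_0}\cap U^-_{I_1})\times S\to BzP_{I_0}$ is a torsor over an open subset under the \'etale group $P'\cap S\subseteq\mu_2$, which preserves $\mathcal C$. So it suffices to show that $\mathcal C$ is closed and $F$-pure.

The group $U_{\alpha_6}$ centralizes $M$, and $\alpha_6^\vee$ acts on $M$ with weight $1$. The conjugation map $S\times^{B\cap S}M\to G$ factors through the affinization of its source, which is the cone of pure tensors in $k^2\otimes M$. It is a closed immersion on this cone, as one sees by projecting to the abelianization $k^2\otimes M$ of $L_{I_0}\cap U_{I_1}^-$. The element $\gamma'$ acts on the first two rows of $X$. After rescaling coordinates we therefore get
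\[
\mathcal C\cong\set{(x,y)\otimes X}{x^3\Delta_1(X)=y^3\Delta_2(X)}.
\]

Consider the complete intersection $R:=k[x,y,\zeta,X]/(\Delta_1-\zeta y^3,\ \Delta_2-\zeta x^3)$. Modulo $(x^3,y^3)$ the product of its equations is $\Delta_1\Delta_2$, whose initial monomial for a suitable order is the square-free monomial $X_{21}X_{32}X_{12}X_{31}$. By Fedder's criterion \cite{Fe}, $R$ is $F$-pure at the origin. As $R$ admits a positive grading, its Frobenius splits.

Now grade $R$ by $\deg x=\deg y=-1$, $\deg X_{ij}=1$ and $\deg\zeta=5$. A monomial of degree $0$ involving $\zeta$ is divisible by $\zeta x^3$ or $\zeta y^3$. So the degree zero part $R_0$ is generated by the $xX_{ij}$ and $yX_{ij}$. Thus $R_0=k[\mathcal C]$, and this ring is $F$-pure as a direct summand of $R$.
\end{example}

\subsection{Height and Artin strata of K3-surfaces}

Let $G$ be split of type $B_r$ with $r\geq2$, let $J=K=\{s_2,\dots,s_r\}$, and let $\psi=\mathrm{id}$. By \cite[\S3.2]{Wed}, $\JW$ is a chain $t_0\prec\dots\prec t_{2r-1}$, where $t_d$ is the product of the first $d$ letters of $s_1\cdots s_r\cdots s_1$.

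\begin{proposition}\label{Orthogonal}
Let $q\geq3$ and $e\leq d$. Then $Z_{t_d}$ is $F$-pure at $\dot t_e$ if and only if $e=d$ or $d+e\geq2r-2$. In this case it is strongly $F$-regular there.
\end{proposition}

\begin{proof}
We first show that the condition describes the Bruhat pairs. Put $w=t_d$, and view $W$ as the group of signed permutations. If $e=d$, then $(w,w)$ is a Bruhat pair: this does not depend on $q$, and for large $q$ it follows from Theorem~\ref{Main}. So let $e<d$.

If $d\leq r-1$, then $s_{d+1}\in J\setminus J_w$ commutes with $t_e$, and (B1) fails.

Let $d\geq r$ and $j:=2r-1-d$. If $j\leq1$, then $J_w=J$ and there is nothing to check. Let $j\geq2$. Then $w$ acts by $1\mapsto2\mapsto\dots\mapsto j+1\mapsto-1$, and one reads off $J_w=\{s_{j+1},\dots,s_r\}$. If $e\leq j-2$, then $s_j$ commutes with $t_e$, and (B1) fails.

It remains to treat $e\geq j-1$, that is, $d+e\geq2r-2$. For $2\leq i\leq j$ we have $s_it_e\geq s_is_{i-1}$ and $s_is_{i-1}\not\leq w$. This gives (B2). Suppose $v:=u^{-1}t_eu\leq w$ with $u\in W_J$, so that $u(1)=1$. Then $1,v(1),\dots,v^{j-1}(1)$ are distinct. So a subword of $w$ representing $v$ omits none of $s_1,\dots,s_{j-1}$. Hence $v(i)=i+1=t_e(i)$ for $i<j$. It follows that $u$ fixes $1,\dots,j$, which is (B1).

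As $m=2$, Theorem~\ref{Main} settles the case $q\geq4$. Let $q=3$. In the proof of Proposition~\ref{Ramified}, the number $m$ serves only to bound $\langle\varpi_{s_1},\delta^\vee\rangle$ for the roots $\delta$ that have the same length as the ramified simple root. For long roots this bound is $1$. The short simple reflection $s_r$ lies outside $J_w$ only for $w=t_{r-1}$, and then it is not ramified because it does not occur in $w$. So the conclusion of Proposition~\ref{Ramified} holds. Beyond this conclusion, the proof of Proposition~\ref{Necessary} needs only $q\geq3$ in type $B$.
\end{proof}

Let $p$ be odd, and let $\mathcal M$ be the moduli stack over $\overline{\FF}_p$ of K3-surfaces with a primitive polarization of fixed degree prime to $p$. The primitive De Rham cohomology defines a morphism to the above zip stack with $r=10$ (\cite[\S3.3]{Wed}). This morphism is smooth, and the zip strata pull back to the strata defined by the height and the Artin invariant (see the introduction of \cite{KLR}). For $1\leq h\leq10$, the reduced locus $\mathcal M_h$ of height $\geq h$ corresponds to $Z_{t_{20-h}}$. Supersingular surfaces of Artin invariant $\sigma$ correspond to $t_{\sigma-1}$. By Ogus \cite{Og}, $\mathcal M_h$ is singular exactly where $\sigma\leq h-1$. Proposition~\ref{Orthogonal} now yields the following.

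\begin{corollary}
For $1\leq h\leq10$, the locus where $\mathcal M_h$ is not $F$-pure consists of the supersingular points of Artin invariant $\leq h-2$. At all other points $\mathcal M_h$ is strongly $F$-regular and smoothly equivalent to a Schubert variety. The reduced locus of Artin invariant $\leq\sigma$ is $F$-pure precisely at its points of Artin invariant $\sigma$.
\end{corollary}

\end{document}
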